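\documentclass[12pt,fleqn]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\om}{\omega}
\newcommand{\q}{\hat{q}}
\newcommand{\N}{{\cal N}}
\newcommand{\V}{{\cal V}}
\newcommand{\fp}{\mathop{\rm fp}}
\newcommand{\Res}{\mathop{\rm Res}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf FRICTION AND DIFFUSION OF THE QUANTUM SOLITON\\ IN THE $\Phi^4$ MODEL}

\vskip 1cm
{\bf ABSTRACT}
\end{center}
\begin{quotation}
\noindent
We compute the low frequency correlation function of the random force on a $\Phi^4$ soliton, at weak coupling and for all temperatures well below the soliton mass. Only scattering amplitudes enter, so the result respects the zero mode constraint and needs no cutoff on the optical phonons. At low temperature the force is dominated by the reflection of phonons, which first occurs at one loop. We evaluate this amplitude analytically: the tadpole diagrams cancel exactly against part of the two phonon loop, and a single integral remains. The diffusion constant is found to be activated with the phonon mass, rather than with the larger energy predicted by three phonon processes, and its prefactor is obtained.
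\end{quotation}

\section{Introduction}

The $\Phi^4$ soliton is the simplest model of a domain wall moving through a gas of phonons. It is transparent to these phonons at the linear level. The usual source of friction, reflection of the particles of the bath \cite{CC,FMS}, is therefore absent, and the static friction vanishes at lowest order \cite{ABT}. Wada and Schrieffer \cite{WS} observed that a passing phonon nevertheless displaces the soliton. Ogata and Wada \cite{OW} found that collisions involving three phonons also transfer momentum, and with Mori's formalism \cite{Mori} they obtained a friction proportional to $T^2$ at high temperature. Similar mechanisms act in magnetic chains \cite{IK}.

Aldabe \cite{Ald} pointed out that the collective coordinate does not commute with the constraint which removes the zero mode. He proposed to build the correlation function of the random force from physical operators, and showed in a plot that the contribution of the optical phonons then saturates as the cutoff is raised. The size of the force and its dependence on temperature were not obtained.

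Three phonon processes cannot settle this question. They need an energy of at least $\sqrt3\,m$, where $m$ is the phonon mass. A phonon of energy close to $m$ is exponentially more common at low temperature, and quantum fluctuations allow it to be reflected. Reflection induced by small corrections is known to damp dark solitons in a Bose gas \cite{GK}. For scalar solitons, Evslin and Liu \cite{EL} expressed the one loop reflection amplitude as a sum of four terms. Ogundipe and Bayarsaikhan \cite{OB} evaluated these single and double mode integrals numerically in the $\Phi^4$ model, and the resonance which they contain was resummed in \cite{BE}. To our knowledge the amplitude has neither been evaluated analytically nor applied to soliton diffusion.

We do both here. The amplitude is reduced, at every momentum, to the single integral (\ref{main}). This gives the friction (\ref{eta})--(\ref{eta3}) at all temperatures well below the soliton mass $M$, and the low temperature law (\ref{low}). The latter exceeds the three phonon friction by a factor which grows exponentially as $T\to0$. The three phonon term itself is the mechanism of \cite{OW}, written with the known quantum amplitudes \cite{LEZ}, and we do not claim it as new. We work in perturbation theory and make the usual assumption of kinetic theory, that the phonons which reach the soliton are thermal and uncorrelated with it.

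\section{The Model}

With $\hbar=k_B=1$ we take
\be
L=\frac1{2g^2}\int dx\,\left(\dot\Phi^2-\Phi'^2-(\Phi^2-1)^2\right),
\ee
normal ordered at the phonon mass $m=2$. This is the model of \cite{Ald} after a change of units, with $g^2=1/2\lambda^2$. Write $\tau=\tanh x$ and $\chi=1-\tau^2$. The soliton is $\phi_c=\tau$ and its mass is $M=4/3g^2$. We assume $g\ll1$.

The fluctuations, $\Phi=\phi_c+g\q$, are governed by $h=-\partial_x^2+4-6\chi$. The equation $hu=wu$ is solved by
\be
u_a=e^{ax}(3\tau^2-3a\tau+a^2-1),\qquad w=4-a^2 .
\ee
Put $\N=(a^2-1)(a^2-4)=w(w-3)$. The normalized modes are the phonons $\psi_k=u_{ik}/\sqrt\N$ with $\om^2=4+k^2$, the shape mode $u_{-1}/\sqrt6$ with frequency $\sqrt3$, and the zero mode $\psi_0=\phi_c'/g\sqrt M$.

We shall do the spatial integrals by residues at $x=i\pi/2$. A hat on a function will mean that $x$ is replaced by $y$ and $\tau$ by $\coth y$. The differential equation, together with a direct expansion for the coefficient $\gamma$, gives
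\be
\hat u_a=\frac3{y^2}\left(1+\alpha y^2+\beta y^4+\gamma y^5+\delta y^6+\frac{\sigma\gamma}{14}y^7+\dots\right),\label{laur}
\ee
where $\sigma=2-w$ and
\be
\alpha=-\frac\sigma6,\quad \beta=\frac{\sigma^2}{24}-\frac1{10},\quad
\gamma=\frac{a\N}{45},\quad \delta=\frac{\sigma^3}{144}-\frac\sigma{36}-\frac2{189}.
\ee
The even coefficients depend only on $w$. The odd ones are proportional to $\gamma$.

If $f$ is $e^{iqx}$ times a polynomial in $\tau$, and $q\neq0$, a shift of the contour by $i\pi$ yields
\be
\int dx\,f=\frac{i\pi}{\sinh(\pi q/2)}\Res_{y=0}\hat f.\label{rule}
\ee
Oscillating integrals are defined with a slowly varying convergence factor. For example, $\int\psi_k^2=0$ and
\be
\int\chi\psi_k^2=\frac25\,\frac{\pi k}{\sinh\pi k},\qquad
\int\chi^2\psi_k^2=\frac{4(5-k^2)}{105}\,\frac{\pi k}{\sinh\pi k}.\label{chi}
\ee

The cubic vertex is $V_{123}=12g\int\tau\psi_1\psi_2\psi_3$. Multiplying out (\ref{laur}) we find
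\be
\V=\Res_{y=0}\;\coth y\;\hat u_{a_1}\hat u_{a_2}\hat u_{a_3}
=-w_1w_2w_3+\frac3{16}\Lambda\,(4-w_1-w_2-w_3),\label{vert}
\ee
where $\Lambda=\sum w_i^2-2\sum_{i<j}w_iw_j$. This agrees with the vertex listed in \cite{OB}. When one frequency is the sum of the other two, $\Lambda$ vanishes and $\V=-w_1w_2w_3$.

\section{The Collective Coordinates}

When the position $X$ of the soliton is made dynamical \cite{GJS}, a constraint generates the shifts of $X$ and $\q$ which leave $\Phi$ unchanged. Following \cite{Ald}, we use only quantities which commute with it. The total momentum and the momenta of distant phonons are of this kind, since they are constructed from $\Phi$ and its conjugate. We define the soliton momentum $P$ between collisions as their difference. The random force is then a sequence of kicks, whose rates are given by the $S$ matrix.

At order $g$ the amplitudes for these kicks are the vertices $V_{123}$ \cite{LEZ}. For elastic reflection we use the result of \cite{EL}, eqs.\ (3.17) and (3.18). In our units it states that, up to a phase, the amplitude is $R=\Sigma(k)/2k$, with $\Sigma=\Sigma_t+\Sigma_b$.

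The tadpole part is
\be
\Sigma_t=\int dx\,\psi_k^2\,(6g^2I+12\tau\varphi),\qquad h\varphi=-6g^2\tau I,\label{tad}
\ee
where $\varphi$ is odd and decays, and \cite{OB}
\be
I=\frac{\chi\tau^2}{4\sqrt3}-\frac{3\chi^2}{8\pi}.
\ee
The remaining part is
\begin{align}
\Sigma_b={}&\frac14\sum_{a,b}\frac{(\om_a+\om_b)\,V_{kab}V_{k\bar a\bar b}}{\om_a\om_b\,[\om^2-(\om_a+\om_b)^2+i0]}\nonumber\\
&+\frac1{2M}\sum_a\frac{\om^2+\om_a^2}{\om_a}\Delta_a\Delta_{\bar a},\qquad \Delta_a=\int\psi_a\psi_k' .\label{EL}
\end{align}
The sums cover the shape mode and the phonons, with measure $dk_a/2\pi$, and a bar denotes the conjugate mode. The second line is the recoil of the soliton.

The two lines can be combined. On the Feynman contour, running from $-i\infty$ to $i\infty$,
\be
\int\frac{d\nu}{2\pi i}\frac1{(\om_a^2-\nu^2)(\om_b^2-(\om-\nu)^2)}
=\frac{\om_a+\om_b}{2\om_a\om_b[(\om_a+\om_b)^2-\om^2]}.\label{freq}
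\ee
A zero mode produces a double pole. Let $\fp\!\int$ denote the mean of the contours passing on either side of it. This selects the constant term of (\ref{freq}) as $\om_b\to0$, which is
\[
-\frac{\om^2+\om_a^2}{2\om_a(\om^2-\om_a^2)^2}.
\]
For two zero modes it gives zero.

The identity $[\partial_x,h]=12\tau\phi_c'$ implies $V_{ka0}=(\om^2-\om_a^2)\Delta_a/\sqrt M$. The zero mode terms therefore reproduce the recoil term, and
\be
\Sigma_b=-72g^2\,\fp\!\int\frac{d\nu}{2\pi i}\int dx\,dx'\,(\tau\psi_k)(x)\,G_\nu(x,x')\,G_{\om-\nu}(x,x')\,(\tau\psi_k)(x').\label{bub}
\ee
Here $G_\nu=(h-\nu^2)^{-1}$ includes the zero mode, and is known in closed form:
\be
G_\nu(x,x')=\frac{u_{-\mu}(x_>)\,u_\mu(x_<)}{2\mu\,\nu^2(\nu^2-3)},\qquad\mu=\sqrt{4-\nu^2},\quad{\rm Re}\,\mu>0.\label{green}
\ee
The advantage of (\ref{bub}) is that the frequencies are conserved at each vertex, so that $\Lambda=0$ throughout.

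\section{The Reflection Amplitude}

We begin with the tadpoles. Since $h(\tau\chi)=6\tau\chi^2$ and $h(x\chi)=4\tau\chi$,
\be
\varphi=g^2\left[-\frac{\sqrt3}8\,x\chi+\left(\frac{\sqrt3}{12}+\frac3{8\pi}\right)\tau\chi\right].
\ee
The identity $\int\psi_k[x\partial_x,h]\psi_k=0$ gives $\int x\tau\chi\psi_k^2=\int\chi\psi_k^2$. The factor multiplying $\psi_k^2$ in (\ref{tad}) may thus be replaced by
\[
g^2\left[\frac9{2\pi}\chi-\left(\frac{3\sqrt3}2+\frac{27}{4\pi}\right)\chi^2\right],
\]
and (\ref{chi}) yields
\be
\Sigma_t=g^2\frac{\pi k}{\sinh\pi k}\left[\frac{9(k^2+2)}{35\pi}+\frac{2\sqrt3}{35}(k^2-5)\right].\label{St}
\ee

Next we turn to (\ref{bub}). Let $\nu_1=\nu$, $\nu_2=\om-\nu$, $w_j=\nu_j^2$ and $\mu_j=\sqrt{4-w_j}$. From now on $w=\om^2$, $\N$, $\alpha$, $\gamma$ and $\sigma$ without an index refer to the external phonon, $a=ik$. With an index they refer to $a=\mu_j$. Setting $F_\pm=\tau u_{ik}u_{\pm\mu_1}u_{\pm\mu_2}$, we have
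\be
\Sigma_b=-\frac{36g^2}{\N}\,\fp\!\int\frac{d\nu}{2\pi i}\,\frac{J}{\mu_1\mu_2\N_1\N_2},\qquad
J=\int_0^\infty\!dr\int dx\,F_-(x)F_+(x-r).\label{J}
\ee

At fixed $r$ the contour shift used in (\ref{rule}) applies with $q=2k$. There are now two poles, at $x=i\pi/2$ and $x=r+i\pi/2$. Write $\hat F_\pm=\sum_{n\ge0}f_n^\pm y^{n-7}$, so that $f_6^\pm=\V=-ww_1w_2$. The sum of the two residues is
\be
\sum_{n=0}^6\frac{f_n^-\hat F_+^{(6-n)}(-r)+f_n^+\hat F_-^{(6-n)}(r)}{(6-n)!}.
\ee
This sum is regular at $r=0$. We may therefore integrate each term from $\epsilon$ to infinity and keep the constant term as $\epsilon\to0$, an operation we also denote by $\fp$. The terms with $n<6$ are total derivatives, and so
\be
J=\frac{i\pi}{\sinh\pi k}(J_0+\V J_1),
\ee
\be
J_0=\sum_{n=0}^5\frac{f_n^-f_{12-n}^+-f_n^+f_{12-n}^-}{6-n},\qquad
J_1=\fp\!\int_0^\infty dr\,[\hat F_+(-r)+\hat F_-(r)].
\ee

Consider $J_0$. Only the sign of $\gamma_1$ and $\gamma_2$ distinguishes $F_+$ from $F_-$, so only $n=0,2,5$ contribute. With $\ell=\alpha+\alpha_1+\alpha_2+\frac13$, equation (\ref{laur}) gives
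\begin{align}
&f_0^\pm=27,\qquad f_2^\pm=27\ell,\qquad f_5^\pm=27(\gamma\pm\gamma_1\pm\gamma_2),\nonumber\\
&f_7^\pm=\ell f_5^\pm+\tfrac{45}7(\sigma\gamma\pm\sigma_1\gamma_1\pm\sigma_2\gamma_2),\nonumber\\
&f_{10}^+-f_{10}^-=54\gamma(\gamma_1+\gamma_2),\nonumber\\
&f_{12}^+-f_{12}^-=54\gamma\sum_{j=1,2}\gamma_j\left[\ell+\tfrac5{21}(\sigma+\sigma_j)\right].
\end{align}
Hence
\be
J_0=729\,\gamma\gamma_1\left(\frac{15w}{28}-\frac{5w_1}{12}+\frac{5w_2}{36}-\frac5{21}\right)+(1\leftrightarrow2).
\ee
The factor $\gamma_1=\mu_1\N_1/45$ cancels the denominator of the first propagator in (\ref{J}). We may then put $\nu_2=iy$ and $w_1=(\om-iy)^2$, and drop the term odd in $y$. The two halves of $J_0$ contribute equally, and together they give
\be
\frac{648}{25}\,g^2\frac{\pi k}{\sinh\pi k}\,\fp\!\int\frac{dy}{2\pi}\,
\frac1{(y^2+3)\sqrt{y^2+4}}\left[\frac5{18}+\frac{5(k^2+2)}{42y^2}\right].\label{loc}
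\ee
The integrals needed are
\[
\int\frac{dy}{2\pi}\frac1{(y^2+3)\sqrt{y^2+4}}=\frac1{6\sqrt3},\qquad
\fp\!\int\frac{dy}{2\pi}\frac1{y^2\sqrt{y^2+4}}=-\frac1{4\pi}.
\]
Thus (\ref{loc}) equals
\be
g^2\frac{\pi k}{\sinh\pi k}\left[\frac{2\sqrt3}5-(k^2+2)\left(\frac9{35\pi}+\frac{2\sqrt3}{35}\right)\right]=-\Sigma_t .
\ee
The tadpoles are cancelled exactly. What is left is proportional to the on shell vertex $\V$, whose factor $w_1w_2$ removes the zero mode poles.

It remains to compute $J_1$. With $c=\coth r$, and since $\hat u_a(-r)=\hat u_{-a}(r)$,
\begin{align}
&J_1=K(\mu_1,\mu_2,-ik)-K(\mu_1,\mu_2,ik),\nonumber\\
&K(a_1,a_2,a_3)=\fp\!\int_0^\infty dr\;c\,\hat u_{-a_1}\hat u_{-a_2}\hat u_{-a_3}.
\end{align}
Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $a_j$, and write $e=e_1$. Then $K=\sum_{n=0}^6l_nY_{n+1}$, where $Y_n=\fp\!\int_0^\infty e^{-er}c^n\,dr$ and the $l_n$ are the coefficients of $\prod_j(3c^2+3a_jc+a_j^2-1)$:
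\begin{align}
&l_6=27,\quad l_5=27e,\quad l_4=9(e^2+e_2-3),\quad l_3=9e(e_2-2),\nonumber\\
&l_2=3(e_2^2+ee_3-2e^2+e_2+3),\quad l_1=3(e_2e_3+3e_3-ee_2+e).
\end{align}
(The value of $l_0$ will not be needed. In exponentials such as $e^{-er}$ the base is of course Euler's number.)

Integration by parts gives $nY_{n+1}=nY_{n-1}-eY_n+d_n$, where $d_n$ is the constant term in the Laurent series of $\exp(-er)\,c^n$. Starting from $Y_0=1/e$, each $Y_n$ is a multiple of $Y_1$ plus a remainder $Z_n$. We find $Z_1=0$ and
\begin{align}
&Z_2=\frac1e-e,\qquad Z_3=\frac{3e^2}4-\frac16,\qquad Z_4=\frac1e-\frac{23e}{18}-\frac{11e^3}{36},\nonumber\\
&Z_5=\frac{25e^4}{288}+\frac{89e^2}{72}-\frac{49}{180},\qquad
Z_6=\frac1e-\frac{427e}{300}-\frac{73e^3}{120}-\frac{137e^5}{7200},\nonumber\\
&Z_7=\frac{49e^6}{14400}+\frac{97e^4}{480}+\frac{1441e^2}{900}+{\rm const}.
\end{align}
The total coefficient of $Y_1$ is $\V$, as one sees by comparing the terms in $\ln\epsilon$. Therefore $K=\V Y_1+\sum l_nZ_{n+1}$.

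Now put $A=\mu_1+\mu_2$, $p=\mu_1\mu_2$ and $a_3=a$, so that $e=A+a$, $e_2=p+aA$ and $e_3=ap$. The part of $\sum l_nZ_{n+1}$ which is odd in $a$ is $aA$ times
\begin{align}
&\frac{3p(p+3-a^2)}{A^2-a^2}+\frac3{16}(A^4+a^4)-\frac{A^2a^2}8+\frac{3p}8(a^2-3A^2-2)\nonumber\\
&\qquad+\frac{3p^2}2+\frac{A^2+a^2}8-\frac72 .\label{odd}
\end{align}
Introduce $z=\nu_1\nu_2$ and $s=w+A^2$. From $s=2(z+4+p)$ and $p^2=(z+4)^2-4w$ it follows that
\be
z=\frac s4-4+\frac{4w}s,\qquad p=\frac s4-\frac{4w}s.\label{zp}
\ee
With $a^2=4-w$, expression (\ref{odd}) collapses to $wQ$, where
\be
Q=1+\frac w4-\frac s{16}-\frac{6+3w}s+\frac{12w}{s^2}.
\ee
The two values of $Y_1$ combine into the function
\be
S(A,k)=\int_0^\infty dr\,\exp(-Ar)\coth r\,\sin kr=\sum_{n=-\infty}^\infty\frac k{(A+2|n|)^2+k^2}.
\ee
Since $\V=-wz^2$, we obtain $J_1=-2iw(z^2S+kAQ)$. The full amplitude, for every $k>0$, is then
\be
\Sigma(k)=\frac{72\pi g^2\om^2}{(1+k^2)\sinh\pi k}\int\frac{d\nu}{2\pi i}\,
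\frac{z^2S(A,k)+kAQ}{\mu_1\mu_2\,(\nu_1^2-3)(\nu_2^2-3)},\label{main}
\ee
taken along the Feynman contour. The integrand decays at least as $|\nu|^{-3}$.

For $\om<2\sqrt3$ the contour can be chosen as $\nu=\om/2+iy$. Then $y^2=(s-16)(s-w)/4s$, and $dy/p=ds/A\sqrt{s(s-16)}$. This turns (\ref{main}) into a real integral starting at the two phonon threshold $s=4m^2$:
\be
\Sigma(k)=\frac{72g^2\om^2}{(1+k^2)\sinh\pi k}\int_{16}^\infty\frac{ds}{\sqrt{s(s-16)}}\;
\frac{z^2S(A,k)/A+kQ}{(z+3)^2-3\om^2},\label{disp}
\ee
with $A=\sqrt{s-\om^2}$.

As a check, let $\om\to2\sqrt3$. The poles $\nu_1=\sqrt3$ and $\nu_2=\sqrt3$ pinch the contour at $A=2$, $z=3$, $s=16$. There $z^2S+kAQ=\frac{9\pi}2\coth\frac{\pi k}2$, and
\be
\Sigma\simeq\frac{18\pi^2g^2}{\sinh^2(\sqrt2\pi)}\,\frac1{2\sqrt3-\om}.
\ee
This is the pole obtained directly from the term of (\ref{EL}) with two shape modes.

At low temperature we shall need $\kappa=\Sigma(0)/2$. As $k\to0$, $S/k$ tends to $1/A+\rho$, where
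\[
\rho=\int_0^\infty dr\,\exp(-Ar)(r\coth r-1)>0.
\]
At $w=4$ we have $z=(s-8)^2/4s\ge1$. Putting $s=16\cosh^2\theta$ in (\ref{disp}) gives
\be
\kappa=\frac{288g^2}\pi\int_0^\infty\frac{d\theta}{z^2+6z-3}
\left[\frac{(s-8)(s^2-32)}{4s^2(s-4)}+\frac{z^2\rho}A\right].\label{kappa}
\ee
The integrand is positive, so $\kappa$ does not vanish. It is easily evaluated by hand. At $\theta=0,0.3,\dots,2.4$ its values, multiplied by $10^4$, are $375.5$, $256.2$, $117.8$, $47.8$, $17.7$, $6.1$, $2.0$, $0.6$ and $0.2$. The trapezoidal rule gives
\be
\kappa\simeq1.75\,g^2\simeq0.583\,\frac{m^2}M .
\ee

The amplitude $\Sigma/2k$ is not small when $k$ is of order $g^2$, and must then be resummed as in the effective range expansion. Write $\psi_k=\psi_++i\psi_-$, with $\psi_+$ real and even, and $\psi_-=O(k)$ real and odd. By (\ref{green}), the real part of $G_\om$ is regular at $k=0$. Its imaginary part is
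\[
\frac{\psi_+(x)\psi_+(x')+\psi_-(x)\psi_-(x')}{2k}.
\]
This separable term is the only source of the powers of $1/k$, once the exact masses are used in the kinematics. Summing its insertions multiplies the $S$ matrix in each parity channel by $(1-it_\pm)/(1+it_\pm)$. Here $2kt_\pm$ is the self energy in the state $\psi_\pm$, up to terms of order $g^4$ which are regular at threshold.

To leading order $t_+-t_-=\Sigma/2k$ and $t_-=O(g^2k)$. The reflection amplitude is half the difference of the two channels. Thus, uniformly down to $k=0$,
\be
|R|^2=\frac{\Sigma(k)^2}{4k^2+\Sigma(k)^2}\label{R2}
\ee
at leading order in $g$.

\section{The Diffusion Equation}

A kick $q$ is small compared with the thermal momentum $\sqrt{MT}$ of the soliton. For a soliton at rest, parity makes the mean kick vanish for any occupation of the shape mode, so successive kicks are uncorrelated. At low frequency the random force therefore obeys
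\be
\langle F(t)F(0)\rangle=2T\eta\,\delta(t),\qquad 2T\eta=\sum({\rm rate})\times q^2,\label{FF}
\ee
where the sum runs over all collision processes. Expanding the master equation to second order in $q$, with the drift fixed by detailed balance, gives for the distribution $W$ of the soliton momentum
\be
\partial_tW=\eta\,\partial_P\left(\frac PMW+T\,\partial_PW\right).
\ee
In the notation of \cite{Ald} this means
\be
\Gamma=\frac\eta M,\qquad D(\Omega)=\frac{T/M}{i\Omega+\Gamma},\qquad D=D(0)=\frac T\eta .
\ee

Two kinds of process contribute at leading order:
\be
\eta=\eta_{el}+\eta_3 .\label{eta}
\ee
Let $n(\om)$ be the Bose distribution. Phonons are reflected on each side of the soliton at the rate $(k/\om)|R|^2n(1+n)\,dk/2\pi$, and each transfers $2k$. Hence
\be
\eta_{el}=\frac2{\pi T}\int_0^{\sqrt5}dk\,\frac{k^3}\om\,n(1+n)\,\frac{\Sigma(k)^2}{4k^2+\Sigma(k)^2},\label{etael}
\ee
with $\Sigma$ given by (\ref{disp}). The exact phonon mass $m=2+O(g^2)$ is to be used in $n$. The upper limit, $\om=3$, is a convenient point below the resonance. We show below that its value does not matter at this order.

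The second kind is the splitting of a phonon into two quanta, together with its inverse. By (\ref{rule}) and (\ref{vert}), for three phonons
\be
|V_{123}|^2=\frac{144\pi^2g^2}{\sinh^2(\pi q/2)}\prod_j\frac{\om_j^2}{1+k_j^2},\qquad q=k_1-k_2-k_3 .
\ee
Each shape mode replaces one factor of the product by $3/2$, carries no momentum, and interchanges $\sinh$ and $\cosh$. Put $\xi_j=\om_j/(1+k_j^2)$, and let
\[
B=\delta(\om_1-\om_2-\om_3)\,n(\om_1)\,[1+n(\om_2)]\,[1+n(\om_3)],
\]
with $\om_j=\sqrt3$ for a shape mode. The golden rule, with measure $dk/4\pi\om$ for a phonon and $1/2\sqrt3$ for a shape mode, gives
\begin{align}
\eta_3=\frac{9g^2}{4T}\bigg[&\int d^3k\,\frac{\xi_1\xi_2\xi_3\,q^2B}{\sinh^2(\pi q/2)}
+2\sqrt3\pi\int d^2k\,\frac{\xi_1\xi_2\,q^2B}{\cosh^2(\pi q/2)}\nonumber\\
&+3\pi^2\int dk_1\,\frac{\xi_1\,q^2B}{\sinh^2(\pi q/2)}\bigg].\label{eta3}
\end{align}

The saturation of the optical phonon contribution, seen in a plot in \cite{Ald}, takes a quantitative form here. On shell the thermal factor in $B$ equals $1/8\prod\sinh(\om_j/2T)$, which is at most $T^3/\om_1\om_2\om_3$. The integrands are thus bounded by a constant times $T^3\delta(\om_1-\om_2-\om_3)/\prod(1+k_j^2)$. Discarding the phonons above a cutoff $P_c$ changes $\eta_3$ by at most a constant times $g^2T^2/P_c^3$.

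We now estimate by power counting what (\ref{eta}) leaves out.
\begin{itemize}
\item Corrections to the rates retained, and to the expansion in $q$, are of relative order $g^2$ or $g^2T$. In $\eta_3$ there are also corrections of order $g^2/T$, but this term matters only when $1/T$ is at most of order $\ln(1/g^2)$.
\item Any process with more than three quanta has a probability of order $g^4$ or smaller, and needs an energy of at least $2\sqrt3$. It is therefore a correction of the same size to $\eta_3$.
\item For reflection with $\om>3$, the narrow resonance at $2\sqrt3$ \cite{BE} is already counted by the last term of (\ref{eta3}). At low temperature the rest is of order $g^4e^{-3/T}$. Relative to $\eta$, this is at most the smaller of $e^{-1/T}$ and $g^2e^{(2\sqrt3-3)/T}$, and hence is $O(g^{4/3})$.
\end{itemize}
Up to logarithms, the relative error of (\ref{eta}) is thus of order $g^{4/3}+g^2T$. It is small for all $T\ll M$.

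For $T\ll m$ the integral (\ref{etael}) is dominated by $k^2\sim mT$, where $\Sigma\simeq2\kappa$. Changing the variable to $v=k^2/2mT$ we find, with relative error $O(T/m)$,
\be
\eta_{el}=\frac{4mT}\pi\,e^{-m/T}\int_0^\infty dv\,\frac{b\,v\,e^{-v}}{b+v},\qquad b=\frac{\kappa^2}{2mT}.\label{low}
\ee
The integral equals $b\,[1-b\,e^bE_1(b)]$, with $E_1$ the exponential integral. It tends to $b$ for small $b$ and to $1$ for large $b$.

In the same range $\eta_3$ is dominated by its last term,
\be
\eta_3\simeq\frac{36\sqrt2\,\pi^2}{\sinh^2(\sqrt2\pi)}\,\frac{g^2}T\,e^{-2\sqrt3/T}.
\ee
The two contributions cross at $T_*\simeq(2\sqrt3-2)/\ln(1/g^2)$, to leading logarithmic order. Below $T_*$ the one loop term dominates, although it is of higher order in $g$.

For $T\gg m$ the bound on $B$ used above becomes an equality. Then $\eta_3=Cg^2T^2$, where $C$ is the resulting convergent integral. This is the temperature dependence found in \cite{OW}. Collecting the four regimes,
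\be
D\simeq\begin{cases}
\dfrac\pi{4m}\,e^{m/T}, & T\ll\kappa^2/m,\\[3mm]
\dfrac{\pi T}{2\kappa^2}\,e^{m/T}\simeq4.6\,\dfrac{M^2T}{m^4}\,e^{m/T}, & \kappa^2/m\ll T<T_*,\\[3mm]
\dfrac{\sinh^2(\sqrt2\pi)}{36\sqrt2\,\pi^2}\,\dfrac{T^2}{g^2}\,e^{2\sqrt3/T}, & T_*<T\ll m,\\[3mm]
\dfrac1{Cg^2T}, & m\ll T\ll M.
\end{cases}\label{D}
\ee
In the first regime the prefactor does not depend on the coupling. The soliton reflects almost every thermal phonon, and behaves as a heavy piston in an ideal gas \cite{Hol}. The displacements of \cite{WS} add a term to $D$ which is of order $g^4T^2$ at high temperature and exponentially small at low temperature. It is negligible in all four regimes.

\section{Conclusions}

We have obtained the strength of the random force on the $\Phi^4$ soliton, and with it the diffusion constant, from quantities which commute with the zero mode constraint. The low frequency force vanishes at zero temperature, and the optical phonons give a convergent contribution.

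The new ingredient is the reflection amplitude (\ref{main}). The tadpole and recoil terms, which had been computed separately, combine with the loop into one integral proportional to the on shell three phonon vertex. Its threshold value (\ref{kappa}) is not zero. As a consequence the activation energy of the friction at low temperature is $m$, instead of the value $\sqrt3\,m$ given by the leading order of perturbation theory. At the lowest temperatures the classically transparent soliton becomes a perfect mirror.

These results hold at the level of perturbation theory and of the kinetic equation, and the error estimates are not rigorous bounds. They describe the motion over times of the order of the relaxation time $M/\eta$. On much longer times, repeated collisions with the same phonons, the hydrodynamics of the phonon gas and encounters with antisolitons may modify $D$. We have not treated these effects.

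\begin{thebibliography}{99}
\bibitem{CC} A. H. Castro Neto and A. O. Caldeira, {\em Transport properties of solitons}, hep-th/9306007.
\bibitem{FMS} P. O. Fedichev, A. E. Muryshev and G. V. Shlyapnikov, {\em Dissipative dynamics of a kink state in a Bose-condensed gas}, cond-mat/9905062.
\bibitem{ABT} S. M. Alamoudi, D. Boyanovsky and F. I. Takakura, {\em Real time dynamics of soliton diffusion}, cond-mat/9708225.
\bibitem{WS} Y. Wada and J. R. Schrieffer, Phys. Rev. B {\bf 18} (1978) 3897.
\bibitem{OW} M. Ogata and Y. Wada, J. Phys. Soc. Jpn. {\bf 53} (1984) 3855; {\bf 54} (1985) 3425.
\bibitem{Mori} H. Mori, Prog. Theor. Phys. {\bf 33} (1965) 423.
\bibitem{IK} B. A. Ivanov and A. K. Kolezhuk, Low Temp. Phys. {\bf 21} (1995) 275.
\bibitem{Ald} F. Aldabe, {\em Brownian motion of solitons in the $\Phi^4$ model}, arXiv preprint, November 1995.
\bibitem{GK} D. M. Gangardt and A. Kamenev, Phys. Rev. Lett. {\bf 104} (2010) 190402.
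\bibitem{EL} J. Evslin and H. Liu, {\em Elastic kink-meson scattering}, arXiv:2311.14369. See also {\em The reflection coefficient of a reflectionless kink}, arXiv:2402.17968.
\bibitem{OB} K. Ogundipe and B. Bayarsaikhan, {\em Elastic kink-meson scattering in the $\Phi^4$ double-well model}, arXiv:2512.17746.
\bibitem{BE} B. Bayarsaikhan and J. Evslin, {\em A resonance in elastic kink-meson scattering}, arXiv:2603.26070.
\bibitem{LEZ} H. Liu, J. Evslin and B. Zhang, {\em Kinks multiply mesons}, arXiv:2211.01794; J. Evslin and H. Liu, {\em (Anti-)Stokes scattering on kinks}, arXiv:2301.04099.
\bibitem{GJS} J.-L. Gervais, A. Jevicki and B. Sakita, Phys. Rev. D {\bf 12} (1975) 1038.
\bibitem{Hol} R. Holley, Z. Wahrsch. Verw. Gebiete {\bf 17} (1971) 181.
\end{thebibliography}

\end{document}
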